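\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbf T}
\newcommand{\V}{\mathbf V}
\newcommand{\N}{\mathbf N}
\newcommand{\Y}{\mathbf Y}
\newcommand{\W}{\mathbf W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\J}{\mathcal J}
\newcommand{\Th}{\widehat\Theta}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wn}[1]{\|#1\|_{\rm w}}

\begin{document}
\title{Exact Limits and Optimal Design for Direct Data-Driven LQR in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Certainty equivalence is a rate-optimal way to learn the linear quadratic regulator (LQR) from abundant data. This paper determines what can be achieved when the data length is only proportional to the system dimension, so that the model error does not vanish. We assume Gaussian noise and measure performance under the posterior law of the plant. First, we give an exact formula for the closed-loop cost of a data-driven linear controller, together with a sharp stability threshold. Second, we show that the formula is convex in a dynamic version of the covariance parameterization, so that the optimal direct design is a convex program. Third, once the data length exceeds a fixed multiple of the dimension, we prove that no nonlinear, adaptive or probing controller improves on this design over horizons that are long but short of the dimension. Finally, we give a Hautus-type test on the data whose failure forces an exponentially large transient on every controller. For a family of fully actuated plants, the results identify the exact number of samples needed for regulation. Certainty equivalence can need an arbitrarily large multiple of that number.
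\end{abstract}

\begin{IEEEkeywords}
Direct data-driven control, adaptive control, dual control, linear quadratic regulator, random matrices.
\end{IEEEkeywords}

\section{Introduction}

Direct data-driven control computes a feedback law from measured trajectories without an identification step \cite{depersis}. For the linear quadratic regulator (LQR), Zhao et al.\ \cite{deepo} parameterized the gain by the sample covariance of the data and updated it online by gradient steps, a method called data-enabled policy optimization (DeePO). Closed-loop stability was established in \cite{pgac}. The problem that DeePO solves is equivalent to the certainty-equivalence LQR \cite[Lemma 1]{deepo}, and its guarantees require a large signal-to-noise ratio.

With abundant data, certainty equivalence is the right target. It attains the optimal rates offline \cite{mania,wagenmaker} and online \cite{simchowitz}; see \cite{ziemann,lee} for refined lower bounds. All these results concern a small model error. Direct methods, however, are meant to work from short records. If the data length $t$ is proportional to the state dimension $n$, the least-squares error has spectral norm of order one, and certainty equivalence may fail to stabilize.

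Several remedies exist. Robust designs protect against every model in a confidence set \cite{dean,slemma}. Regularized designs penalize sensitivity to the noise \cite{dorfler,reg}. Other designs average the cost over sampled models \cite{umenberger,fujinami}. To our knowledge, the best achievable cost in this regime has not been characterized, nor has the number of samples below which every method fails. If the controller may also learn while it runs, the question is an instance of Feldbaum's dual control problem \cite{feldbaum}.

High dimension makes these questions tractable, because the effect of a large random model error is nearly deterministic. In the theory of neural networks, Ahmadian et al.\ \cite{ahmadian} derived the spectrum and the response power of a structured matrix plus a random one by diagrammatic methods. Rigorous results on such spectra are in \cite{bordenave}. Our cost formula is the control counterpart of the formula in \cite{ahmadian}. Our main tool is the Gaussian conditioning argument of \cite{bolthausen,bayati}. Related arguments give lower bounds for first-order methods \cite{celentano} and for black-box control \cite{chen}. The contributions are as follows.

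\begin{itemize}
\item We prove an exact cost formula for static and dynamic linear controllers designed from data. A single data-based number, compared with one, separates bounded cost from exponentially large cost (Theorem~\ref{thm:cost}).
\item We show that the optimal linear design is a convex program (Theorem~\ref{thm:design}).
\item We prove that this design is optimal among \emph{all} causal controllers on horizons $1\ll N\ll n$, if $t$ exceeds a fixed multiple of $n$ (Theorem~\ref{thm:adaptive}). This solves a dual control problem whose uncertainty does not vanish in the limit.
\item We give a test on the data whose failure makes every causal controller suffer a transient of size $e^{cn}$ (Theorem~\ref{thm:hautus}). The test is sharp for isotropic plants.
\end{itemize}

Section~\ref{sec:prob} states the problem. Section~\ref{sec:cost} derives the cost, and Section~\ref{sec:design} minimizes it. Section~\ref{sec:adap} treats adaptive controllers. Section~\ref{sec:ex} works out an example, and Section~\ref{sec:end} lists what remains open. The proofs are in the Appendices.

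\textbf{Notation.} We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the spectral norm of a matrix or the $\ell_2$ norm of a sequence. For $n\times n$ matrices, $\tau(M):=\Tr(M)/n$. A \emph{filter} is a series $\mathbf F(\zeta)=\sum_{j\in\mathbb Z}F_j\zeta^j$ with real coefficients, where $\zeta$ is the unit delay, and the submultiplicative norm
$$\wn{\mathbf F}:=\textstyle\sum_j(1+|j|)\|F_j\|$$
is finite. Its adjoint is $\mathbf F^*$ and its causal part is $[\mathbf F]_+:=\sum_{j\ge0}F_j\zeta^j$. The symbol $\oint$ is the average over $|\zeta|=1$. The constants in $\lesssim$ and $O(\cdot)$, and the small constants $c>0$, depend only on the parameters $\kappa,\eta$ below. Throughout, $n$ exceeds a threshold with the same dependence.

\section{Data-driven formulation and the optimal design problem}\label{sec:prob}

\subsection{The LQR with covariance parameterization}
Consider
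\begin{equation}\label{eq:sys}
x_{k+1}=Ax_k+Bu_k+w_k,
\end{equation}
where $x_k\in\mathbb R^n$, $u_k\in\mathbb R^m$, and the $w_k\sim\mathcal N(0,I_n)$ are independent. Another known positive definite covariance reduces to this one by a change of state coordinates. With $\psi_k:=[u_k^\top,x_k^\top]^\top$ and $\Q:=\operatorname{diag}(R,Q)$, the stage cost is $\psi_k^\top\Q\psi_k$.

We are given $t$ input-state pairs, stored in a matrix $D_0=[U_0^\top,X_0^\top]^\top$ of full row rank, and their successor states $X_1$. As in \cite{deepo}, let
$$\Phi:=\tfrac1tD_0D_0^\top=\begin{bmatrix}\overline U_0\\ \overline X_0\end{bmatrix},\qquad \overline X_1:=\tfrac1tX_1D_0^\top .$$
The covariance parameterization writes a gain as $[K^\top,I_n]^\top=\Phi V$ and takes $\overline X_1V$ as the closed-loop matrix. This amounts to using the least-squares model $\Th=[\widehat B,\widehat A]:=\overline X_1\Phi^{-1}$.

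\subsection{The uncertainty left by the data}
All probabilities in this paper are conditional on the data.

\begin{assum}\label{ass:post}
The plant is $[B,A]=\Th+\Delta$ with
$$\Delta=n^{-1/2}Z\Omega^{1/2},\qquad \Omega:=\tfrac nt\Phi^{-1},$$
where $Z$ has independent $\mathcal N(0,1)$ entries and is independent of future noise.
\end{assum}

This is the posterior law under a flat prior. It is also the posterior under a Gaussian prior with independent rows of common covariance, once that prior is written as $n+m$ extra data columns. It holds for every causal way of collecting the data, including an adaptive loop, because the input law does not depend on $(A,B)$ given the past.

\begin{assum}\label{ass:reg}
For some $\kappa\ge1$, we have $m\le\kappa n$, $\|\Th\|\le\kappa$, $\|\Omega\|\le\kappa$ and $\kappa^{-1}I\preceq\Q\preceq\kappa I$.
\end{assum}

Assumption~\ref{ass:reg} can be checked from the data. It allows $t$ to be proportional to $n$. Both assumptions are in force from now on.

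\subsection{Optimal control from a finite record}
An \emph{adaptive controller} is any measurable rule that selects $u_k$ from the data, the states $x_0,\dots,x_k$ and an independent random seed. This covers DeePO, recursive certainty equivalence and every dual controller.

\textbf{Problem:} find the least cost that the data permit, a direct design attaining it, and the data length below which regulation is impossible.

\section{The exact cost of a data-driven controller}\label{sec:cost}

\subsection{A dynamic covariance parameterization}
We combine the covariance parameterization with the system responses of \cite{sls,xue}. A \emph{response} is a causal filter $\T=\Phi\V$ such that
\begin{equation}\label{eq:resp}
(\overline X_0-\zeta\overline X_1)\V(\zeta)=I_n .
\end{equation}
Equivalently, $(I_x-\zeta\Th)\T=I_n$ with $I_x:=[0,I_n]$. Let $\T_u$ and $\T_x$ be the input and state blocks of $\T$. The response defines the controller $u=\T_u\T_x^{-1}x$. Every finite-order linear time-invariant controller that stabilizes $\Th$ arises in this way. A static gain corresponds to $\V=V(I-\zeta\overline X_1V)^{-1}$.

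On the true plant this controller gives $\psi=\T(I-\zeta\Delta\T)^{-1}\zeta w$. We call the loop \emph{stable} if $I-\zeta\Delta\T(\zeta)$ is invertible for all $|\zeta|\le1$. For a static gain, this says that $A+BK$ is stable. The LQR cost is
$$C(\T):=\oint\big\|\Q^{1/2}\T(I-\zeta\Delta\T)^{-1}\big\|_F^2$$
if the loop is stable, and $C(\T):=\infty$ otherwise.

\subsection{The cost formula and the stability threshold}
Define two scalar functions of the data and the design:
\begin{align*}
f(\zeta)&:=\tfrac1n\|\Q^{1/2}\T(\zeta)\|_F^2,\\
g(\zeta)&:=\tfrac1n\|\Omega^{1/2}\T(\zeta)\|_F^2=\tfrac1t\|\Phi^{1/2}\V(\zeta)\|_F^2 .
\end{align*}
Let $\bar g:=\max_{|\zeta|=1}g(\zeta)$, and set
\begin{equation}\label{eq:J}
\J(\T):=\oint\frac{f}{1-g}\quad\text{if }\bar g<1,
\end{equation}
with $\J(\T):=\infty$ otherwise.

\begin{theorem}[\textbf{Exact cost and sharp threshold}]\label{thm:cost}
Let $\T$ be a response computed from the data with $\wn\T\le\kappa$, and let $\eta\in(0,1)$.
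\begin{enumerate}
\item[(i)] If $\bar g\le1-\eta$, then with probability at least $1-1/n$ the loop is stable and
$$|C(\T)/n-\J(\T)|\lesssim\sqrt{(\log n)/n}.$$
\item[(ii)] If $\bar g\ge1+\eta$, then $C(\T)\ge e^{cn}$ with probability at least $1-e^{-cn}$.
\end{enumerate}
\end{theorem}

The model error thus acts as extra noise that is isotropic in space but colored in time. At each frequency, the power $\phi$ of the total disturbance satisfies $\phi=1+g\phi$. The theorem applies in particular to the gain produced by DeePO at any time, provided that its response obeys the norm bound.

\begin{remark}[\textbf{Relation to existing designs}]
Certainty equivalence minimizes $\oint f$ and ignores $g$. For a static gain with nominal state covariance $\Sigma_V$, we have $\oint g=\Tr(V\Sigma_VV^\top\Phi)/t$. The regularizer of \cite{reg} is therefore proportional to the frequency average of $g$. The robust bound of \cite{dean} has a shape similar to \eqref{eq:J}, but it uses the largest singular value at the worst frequency. The exact cost uses the mean squared singular value, one frequency at a time.
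\end{remark}

\section{Optimal direct design by convex optimization}\label{sec:design}

\subsection{The optimal linear controller}
Theorem~\ref{thm:cost} leads to the program
\begin{equation}\label{eq:prog}
\begin{aligned}
\underset{\V\ \text{causal}}{\text{minimize}}\quad&\frac1n\oint\frac{\|\Q^{1/2}\Phi\V\|_F^2}{1-\|\Phi^{1/2}\V\|_F^2/t}\\
\text{subject to}\quad&(\overline X_0-\zeta\overline X_1)\V=I_n,\quad\bar g<1 .
\end{aligned}
\end{equation}
Let $\J_\kappa^\circ$ be its value under the further convex constraint $\wn{\Phi\V}\le\kappa$.

\begin{theorem}[\textbf{Optimal linear design}]\label{thm:design}
The program \eqref{eq:prog} is convex. Suppose that some response with $\wn\T\le\kappa$ has $\bar g\le1-\eta$. Let $\varepsilon>0$ and $n\ge n_0(\kappa,\eta,\varepsilon)$. Among the responses with $\wn\T\le\kappa$:
\begin{enumerate}
\item[(i)] one satisfies $C(\T)/n\le\J_\kappa^\circ+\varepsilon$ with probability at least $1-1/n$;
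\item[(ii)] each satisfies $C(\T)/n\ge\J_\kappa^\circ-\varepsilon$ with probability at least $1-1/n$.
\end{enumerate}
\end{theorem}

The response in (i) is a near-minimizer of \eqref{eq:prog} with the number $1$ in the denominator and in the bound on $\bar g$ slightly reduced. The critical data length for this class of controllers is also the value of a convex problem:
$$t_c=\inf_{\V}\ \max_{|\zeta|=1}\|\Phi^{1/2}\V(\zeta)\|_F^2 .$$
Bounded cost is achievable if $t_c\le(1-\eta)t$. If $t_c\ge(1+\eta)t$, every controller in the class has exponentially large cost.

\subsection{Solution by policy optimization}
Suppose that the Riccati equation of $\Th$ has a stabilizing solution $\widehat P$. Let $\widehat K$ be its gain and $H:=R+\widehat B^\top\widehat P\widehat B$. Put
\begin{align*}
\T_{\rm ce}&:=\begin{bmatrix}\widehat K\\ I_n\end{bmatrix}\big(I-\zeta(\widehat A+\widehat B\widehat K)\big)^{-1},&
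\N&:=\begin{bmatrix}I_m\\0\end{bmatrix}+\zeta\T_{\rm ce}\widehat B.
\end{align*}
The responses are exactly the filters $\T=\T_{\rm ce}+\N\Y$ with $\Y$ causal. With
\begin{equation}\label{eq:weights}
\phi:=1/(1-g),\qquad y:=f\phi,\qquad \W:=\Q+y\Omega,
\end{equation}
a preconditioned gradient step on $\J$ reads
\begin{equation}\label{eq:iter}
\Y'=\Y-H^{-1}[\phi\,\N^*\W\T]_+ .
\end{equation}

\begin{lemma}[\textbf{Linear convergence}]\label{lem:iter}
There is $c_0>0$, depending only on $\kappa$, with the following property. If $\|\widehat P\|\le\kappa$ and $\|\Omega\|\le c_0$, then \eqref{eq:iter} converges linearly from $\Y=0$. The limit $\T^\circ$ minimizes $\J$ over all responses. It satisfies $\wn{\T^\circ}\lesssim1$, $\wn g\lesssim\|\Omega\|$, $\bar g\le1/2$ and
\begin{equation}\label{eq:stat}
[\phi\,\N^*\W\T^\circ]_+=0 .
\end{equation}
\end{lemma}

We write $\J^\circ:=\J(\T^\circ)$. The condition $\|\Omega\|\le c_0$ says that $t\lambda_{\min}(\Phi)\ge n/c_0$.

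\section{The limits of adaptive control}\label{sec:adap}
We now allow the controller to learn from the trajectory that it generates.

\subsection{Optimality among all adaptive controllers}

\begin{theorem}[\textbf{Optimal dual control}]\label{thm:adaptive}
There is $c_1\in(0,c_0]$, depending only on $\kappa$, with the following property. Let $\|\widehat P\|\le\kappa$, $\|\Omega\|\le c_1$, $|x_0|^2\le\kappa n$ and $1\le N\le c_1n$. Then every adaptive controller satisfies, with probability at least $1-1/n$,
$$\frac1{nN}\sum_{k=0}^{N-1}\psi_k^\top\Q\psi_k\ \ge\ \J^\circ-O\Big(\frac1{\sqrt N}+\sqrt{\frac Nn}\Big).$$
With the same probability, the linear controller $\T^\circ$ has average cost at most $\J^\circ+O(1/\sqrt N+\sqrt{N/n})$.
\end{theorem}

The error tends to zero at a fixed ratio $t/n$, so $\J^\circ$ is the exact limiting optimum and not an expansion in $n/t$. The proof has three steps.

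\textbf{1) Passing to innovations.} For any controller, the residuals $x_k-\Th\psi_{k-1}$ are a triangular transform of white Gaussian noise. The controller influences this transform, but it cannot give the residuals a preferred direction.

\textbf{2) Completing the square.} The weight $y$ in \eqref{eq:weights} is the Lagrange multiplier for the relation between the transform and the trajectory. It writes the cost as $\J^\circ$, plus a square of the deviation from $\T^\circ$, plus a cross term.

\textbf{3) Bounding the dual effect.} By \eqref{eq:stat}, the cross term is a martingale unless the controller changes the transform. A perturbation bound for Cholesky factors shows that any such change costs more than it gains.

\subsection{A data-driven Hautus test}
Noise-free data certify stabilizability exactly when $X_0-\zeta X_1$ has full row rank for all $|\zeta|\le1$ \cite{informativity}. We give a quantitative counterpart. Whenever the inverse exists, let
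$$\Xi(\zeta):=\frac nt\Big[(\overline X_0-\zeta\overline X_1)\Phi^{-1}(\overline X_0-\zeta\overline X_1)^*\Big]^{-1}$$
and $h(\zeta):=\tau(\Xi(\zeta))$.

\begin{theorem}[\textbf{Unavoidable blow-up}]\label{thm:hautus}
Suppose that $h(\zeta)\ge1+\eta$ and $\|\Xi(\zeta)\|\le\kappa$ for some complex $\zeta$ with $|\zeta|\le1-\eta$. Then, for every $x_0$ and every adaptive controller,
$$\max_{0\le k\le n}|\psi_k|\ge e^{cn}$$
with probability at least $1-e^{-cn}$.
\end{theorem}

This result does not require $\Omega$ to be small. The true plant may be well controllable, and the obstruction then lies in the data alone.

\subsection{Discussion}
Assumption~\ref{ass:post} holds at every time of a closed-loop run, with the data collected so far. Theorem~\ref{thm:adaptive} therefore applies to each window of a long run at whose start its hypotheses hold. Within a window of length $o(n)$, everything that online learning can achieve is achieved by a fixed linear filter. Probing can pay off only over horizons of order $n$.

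Theorem~\ref{thm:hautus} shows that the exponential price of starting without a stabilizing gain, proved in the worst case in \cite{chen}, can be detected from the data at hand.

\section{An example with a sharp sample threshold}\label{sec:ex}
Let $m=n$, $\widehat A=aI$, $\widehat B=I$, $\Phi=I$ and $t=\alpha n$. Then
$$h(\zeta)=\frac1{\alpha\,(|\zeta|^2+|1-a\zeta|^2)},\qquad h\Big(\frac a{1+a^2}\Big)=\frac{1+a^2}\alpha .$$
The deadbeat gain $K=-aI$ has $g\equiv(1+a^2)/\alpha$. Theorems~\ref{thm:cost} and \ref{thm:hautus} thus give a threshold for all controllers:
$$t=(1+a^2)\,n .$$
Above it, a static gain has bounded cost per state coordinate. Below it, every adaptive controller has an exponentially large transient.

Now let $K=-pI$ with $\lambda:=a-p\in(-1,1)$. This gain has $\bar g<1$ exactly when $\alpha>(1+p^2)/(1-|\lambda|)^2$. For $\Q=I$, its cost is then
$$\J=\frac{1+p^2}{\sqrt{\big(1+\lambda^2-(1+p^2)/\alpha\big)^2-4\lambda^2}} .$$
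Table~\ref{tab} evaluates these formulas for $a=2$, where certainty equivalence gives $p=(1+\sqrt5)/2$ and predicts a cost of $4.24$ per coordinate.

The last row of the table concerns small-gain certificates over a spectral-norm ball for $Z$. Such a ball needs radius about $(1+\sqrt2)\sqrt n$. Also, $\max_{|\zeta|=1}\|\Omega^{1/2}\T\|^2\ge\bar g\ge(1+a^2)/\alpha$ for every response, since $g\ge h$ and $g$ is subharmonic. The certificate therefore needs $\alpha>(1+\sqrt2)^2(1+a^2)$.

\begin{table}[h]
\centering
\caption{Limiting sample threshold and cost for $a=2$, $\Q=I$.}\label{tab}
\begin{tabular}{|l|c|c|}
\hline
Design & Threshold $t/n$ & $C/n$ at $t=10n$\\ \hline
Program \eqref{eq:prog} & $5$ (optimal) & at most $10$\\ \hline
Certainty equivalence & $9.47$ & $20.5$\\ \hline
Small-gain certificate & $29.1$ & no certificate\\ \hline
\end{tabular}
\end{table}

The gap can be arbitrarily large. For $a=1$, $Q=qI$ and $R=I$, certainty equivalence gives $1-\lambda\sim\sqrt q$ as $q\to0$. It then needs about $n/q$ samples, while the optimal threshold is $2n$.

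\section{Concluding remarks}\label{sec:end}
We determined the cost of data-driven linear controllers when the data length is proportional to the dimension, found the best one by convex optimization, and compared it with all adaptive controllers.

The results have limits. They concern Gaussian noise and posterior probability, whereas \cite{deepo} allows arbitrary bounded noise. Theorem~\ref{thm:design} covers the whole feasible range, but only responses of bounded norm. Theorem~\ref{thm:adaptive} covers all controllers, but it needs $\|\Omega\|\le c_1$ and is sharp only for $1\ll N\ll n$. We have not determined the threshold for all controllers beyond the cases in which Theorems~\ref{thm:cost} and \ref{thm:hautus} meet. Optimal probing over horizons of order $n$ also remains open.

\appendices
\section{Gaussian tools}

\begin{lemma}[\textbf{Adaptive queries}]\label{lem:query}
Let $\widetilde Z$ be an $n\times d$ standard Gaussian matrix with $d\ge N$. For $0\le k<N$ let $r_k=\widetilde Zq_k$, where $q_k\in\mathbb R^d$ is a function of $r_0,\dots,r_{k-1}$ and an independent seed. Then
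$$[r_0,\dots,r_{N-1}]=EG,\qquad (G^\top G)_{kl}=q_k^\top q_l,$$
where $G$ is upper triangular with nonnegative diagonal and $E=[e_0,\dots,e_{N-1}]$. Let $\mathcal F_k$ be generated by the seed and $e_0,\dots,e_k$. Then $r_k$ is $\mathcal F_k$-measurable, and $e_k\sim\mathcal N(0,I_n)$ is independent of $\mathcal F_{k-1}$.
\end{lemma}
\begin{IEEEproof}
Gram--Schmidt gives orthonormal vectors $o_k$ with $q_k=\sum_{j\le k}G_{jk}o_j$. If $q_k$ lies in the span of the earlier vectors, choose any measurable unit vector $o_k$ orthogonal to them. Put $e_k=\widetilde Zo_k$. By induction, $o_k$ and the $k$th column of $G$ are $\mathcal F_{k-1}$-measurable. Moreover, given $\mathcal F_{k-1}$, the restriction of $\widetilde Z$ to the orthogonal complement of $o_0,\dots,o_{k-1}$ is standard Gaussian. The claims follow.
\end{IEEEproof}

To apply the lemma to \eqref{eq:sys}, let $w_{-1}\sim\mathcal N(0,I_n)$ be auxiliary, let $\psi_{-1}:=0$, and define
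$$r_k:=w_{k-1}+\Delta\psi_{k-1}.$$
For $k\ge1$ we have $r_k=x_k-\Th\psi_{k-1}$. Hence, under any adaptive controller, $\psi_k$ is a function of $r_0,\dots,r_k$ and the seed. Taking $\widetilde Z=[Z,w_{-1},\dots,w_{N-2}]$ gives
\begin{equation}\label{eq:gram}
\begin{gathered}
{}[r_0,\dots,r_{N-1}]=EG,\\
(G^\top G)_{kl}=\delta_{kl}+\tfrac1n\psi_{k-1}^\top\Omega\psi_{l-1}.
\end{gathered}
\end{equation}

\begin{lemma}[\textbf{Isotropy}]\label{lem:iso}
Let $E$ be an $n\times N$ standard Gaussian matrix, $M\in\mathbb C^{n\times n}$ be fixed, and $\epsilon\in(0,1]$. With probability at least $1-4\cdot81^Ne^{-c\epsilon^2n}$,
\begin{equation}\label{eq:iso}
\big\|\tfrac1nE^\top ME-\tau(M)I_N\big\|\le\epsilon\|M\|.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Treat the real and imaginary parts of $M$ separately. The Hanson--Wright inequality \cite{vershynin} states that, for a standard Gaussian vector $\xi$ and a real matrix $F$,
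$$\mathbb P(|\xi^\top F\xi-\Tr F|>s)\le2e^{-c\min\{s^2/\|F\|_F^2,\ s/\|F\|\}}.$$
For real unit vectors $v$ and $v'$, the quantity $v^\top E^\top MEv'$ is such a form, with $\|F\|=\|M\|$ and $\|F\|_F\le\sqrt n\|M\|$. Take a union bound over $v,v'$ in a $1/4$-net of size at most $9^N$.
\end{IEEEproof}

\begin{lemma}\label{lem:frob}
Let $Y$ be a random complex matrix, let $w\sim\mathcal N(0,I_n)$ be independent of it, and put $\xi=|Yw|^2/n$. Suppose that $\mathbb P(|\xi-J|>\epsilon)\le\delta^3$, where $J\ge0$ and $\delta\le1/4$. Then, with probability at least $1-\delta$,
$$\big|\|Y\|_F^2/n-J\big|\le2\epsilon+6\delta J .$$
\end{lemma}
\begin{IEEEproof}
By Markov's inequality, with probability at least $1-\delta$ we have $\mathbb P(|\xi-J|>\epsilon\mid Y)\le\delta^2$. Given $Y$, the variable $\xi$ has mean $\mu=\|Y\|_F^2/n$ and second moment at most $3\mu^2$. Cauchy--Schwarz gives $|\mu-J|\le\epsilon+\delta(\sqrt3\mu+J)$. Insert $\mu\le J+|\mu-J|$ and rearrange.
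\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:cost}}

\subsection{Proof of (i)}
This part does not use the constraint \eqref{eq:resp}. Fix $|\zeta|=1$ and let $\Gamma=n^{-1/2}\zeta\Omega^{1/2}\T(\zeta)$. Then $\zeta\Delta\T=Z\Gamma$, $\|\Gamma\|_F^2=g$ and $n\|\Gamma\|^2\lesssim1$. Choose $\nu=O(\log n)$ with $2(1-\eta/2)^\nu\le n^{-6}$. For an independent $w\sim\mathcal N(0,I_n)$, define
$$v_j=(Z\Gamma)^jw,\qquad s_j=v_0+\dots+v_j,\qquad j\le\nu .$$
Querying real and imaginary parts separately, we obtain these vectors from $2\nu+1$ adaptive queries to $[Z,w]$.

Apply Lemmas~\ref{lem:query} and \ref{lem:iso} to the matrices $M\in\{I,\Gamma^*\Gamma,\T^*\Q\T\}$. For any fixed exponent $c_2$, we can take $\epsilon=O(\sqrt{(\log n)/n})$ so that the failure probability is at most $n^{-3c_2}$. Outside the failure event, each complex combination $q$ of the queries and its answer $v=[Z,w]q$ satisfy
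\begin{equation}\label{eq:vq}
\big|v^*Mv-\Tr(M)|q|^2\big|\le\epsilon n\|M\||q|^2 .
\end{equation}

The query for $v_0$ has norm one, and the query for $v_{j+1}$ has norm $|\Gamma v_j|$. Thus \eqref{eq:vq} gives $|\Gamma v_j|^2\le(1-\eta/2)^{j+1}$ and $|v_\nu|^2/n\le n^{-6}$.

Next, $s_j=w+Z\Gamma s_{j-1}$, so its query has squared norm $\beta_j=1+|\Gamma s_{j-1}|^2$, with $\beta_0=1$. By \eqref{eq:vq}, $\beta_{j+1}=1+(g+O(\epsilon))\beta_j$. Hence $\beta_{\nu-1}=1/(1-g)+O(\epsilon)$, and
$$\tfrac1n|\Q^{1/2}\T s_{\nu-1}|^2=\frac f{1-g}+O(\epsilon).$$

Define $Y_1=(Z\Gamma)^\nu$ and $Y_2=\Q^{1/2}\T\sum_{j<\nu}(Z\Gamma)^j$. By Lemma~\ref{lem:frob}, with probability at least $1-2n^{-c_2}$,
\begin{equation}\label{eq:Y}
\|Y_1\|_F^2\le2n^{-5},\qquad\tfrac1n\|Y_2\|_F^2=\frac f{1-g}+O(\epsilon).
\end{equation}

With probability at least $1-e^{-cn}$ we have $\|Z\|\lesssim\sqrt n$ \cite{vershynin}. On that event, $Y_1$ and $Y_2$ are Lipschitz in $\zeta$, with a constant $n^{O(1)}$ that does not depend on $c_2$. Take a sufficiently fine grid of $n^{O(1)}$ points on the circle, and then take $c_2$ large. A union bound shows that, with probability at least $1-1/n$, the second relation in \eqref{eq:Y} and the bound $\|Y_1\|\le n^{-2}$ hold on the whole circle.

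By the maximum principle, $\|Y_1\|<1$ on the closed disc. So $I-Z\Gamma$ is invertible there, and the loop is stable. Finally,
$$\Q^{1/2}\T(I-Z\Gamma)^{-1}=Y_2(I-Y_1)^{-1},$$
and averaging over the circle proves (i).

\subsection{Proof of (ii)}
Since $g$ is $O(1)$-Lipschitz on the closed disc, there is a point with $|\zeta|\le1-c$ and $|\zeta|^2g(\zeta)\ge1+\eta/2$. Run the loop from $x_0=w_{-1}$ for $N=\lfloor cn\rfloor$ steps, so that $\psi=\T r$. Put $\gamma=G(\zeta^k)_{k<N}$. Then $\sum_{k<N}\zeta^kr_k=E\gamma$, and by \eqref{eq:gram},
$$|\gamma|^2\ge1+\tfrac1n\Big|\Omega^{1/2}\textstyle\sum_{k<N}\zeta^k\psi_{k-1}\Big|^2 .$$
The sum on the right equals $\zeta\T(\zeta)E\gamma$ up to an error of norm $O(|\zeta|^N\max_{k<N}|r_k|)$.

Apply Lemma~\ref{lem:iso} to $M=\T(\zeta)^*\Omega\T(\zeta)$ with a small constant $\epsilon$. If $N/n$ is small enough, then with probability at least $1-e^{-cn}$,
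$$|\gamma|\ge\sqrt{1+\eta/4}\,|\gamma|-O\big(|\zeta|^N\max_{k<N}|r_k|/\sqrt n\big).$$
As $|\gamma|\ge1$ and $|r_k|\lesssim|\psi_k|+|\psi_{k-1}|$, this forces $\sum_{k<N}\psi_k^\top\Q\psi_k\ge e^{c_3n}$ for some constant $c_3>0$.

Given $Z$, the mean of this sum is at most $NC(\T)$. On the event $C(\T)\le e^{c_3n/2}$, Markov's inequality shows that the sum stays below $e^{c_3n}$ with conditional probability at least $1/2$. That event therefore has probability at most $2e^{-cn}$.

\section{Proofs in Section~\ref{sec:design}}

\subsection{Proof of Theorem~\ref{thm:design}}
The map $(M,\sigma)\mapsto\|M\|_F^2/\sigma$ is jointly convex for $\sigma>0$ and decreasing in $\sigma$. Also, $1+s-g$ is concave in $(\T,s)$. Hence $\oint f/(1+s-g)$ is jointly convex on $\{\bar g<1+s\}$. Taking $s=0$ shows that \eqref{eq:prog} is convex.

Let $j(s)$ be the infimum of this function over the responses with $\wn\T\le\kappa$, so that $j(0)=\J_\kappa^\circ$. The function $j$ is convex, nonnegative and nonincreasing, and $j(-\eta/2)\lesssim1$. It is therefore $O(1)$-Lipschitz for $s\ge-\eta/4$. Fix a small $\theta\in(0,\eta/4)$. The constants in $O(\theta)$ below do not depend on $\theta$.

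For (i), take a $\theta$-minimizer for $s=-\theta$. It has $\bar g<1-\theta$ and $\J\le j(0)+O(\theta)$. Apply Theorem~\ref{thm:cost}(i).

For (ii), the case $\bar g\ge1+\theta$ follows from Theorem~\ref{thm:cost}(ii). Otherwise let $\varrho=1-\theta$. If the loop is stable, $C(\T)$ is at least the corresponding average over $|\zeta|=\varrho$. That average is the cost of the filter $\T(\varrho\zeta)$ with $\Omega$ replaced by $\varrho^2\Omega$. Since $g$ is subharmonic, $\varrho^2g(\varrho\zeta)\le1-\theta$ on the unit circle. Theorem~\ref{thm:cost}(i) then gives, with probability at least $1-1/n$,
$$\frac{C(\T)}n\ge\oint\frac{f(\varrho\zeta)}{1-\varrho^2g(\varrho\zeta)}-o(1).$$
Both $f$ and $g$ are $O(1)$-Lipschitz, and \eqref{eq:resp} implies $f\ge c$. The integral is thus at least $(1-O(\theta))\,j(O(\theta))\ge j(0)-O(\theta)$. Choose $\theta$ small and then $n$ large.

\subsection{Proof of Lemma~\ref{lem:iter}}
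Let $\widehat F=\widehat A+\widehat B\widehat K$. The Riccati equation gives $\|\widehat K\|\le\kappa$, $\widehat P\succeq I/\kappa$ and $\widehat F^\top\widehat P\widehat F\preceq(1-\kappa^{-2})\widehat P$. Hence $\wn{\T_{\rm ce}}$ and $\wn\N$ are $O(1)$.

Consider the noise-free nominal trajectory from $x_0$ with $u=\widehat Kx+v$, where $v\in\ell_2$ is supported on $k\ge0$. Completion of squares shows that its total cost is $x_0^\top\widehat Px_0+\langle v,Hv\rangle$. Polarizing this identity yields
\begin{equation}\label{eq:orth}
\N^*\Q\N=H,\qquad[\N^*\Q\T_{\rm ce}]_+=0 .
\end{equation}
Therefore \eqref{eq:iter} can be written as
$$\Y'=-H^{-1}\big[\N^*\big((\phi-1)\Q+\phi y\Omega\big)\T\big]_+ .$$

Work on the ball $\wn\Y\le1$. There, $f=\tau(\T^*\Q\T)$ has norm and Lipschitz constant $O(1)$, and $g=\tau(\T^*\Omega\T)$ has both $O(\|\Omega\|)$. For small $c_0$, the same holds for $\phi-1=\sum_{j\ge1}g^j$. The operation $[\cdot]_+$ does not increase the norm. So the update has norm and Lipschitz constant $O(\|\Omega\|)$, and it is a contraction of the ball.

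Its fixed point satisfies \eqref{eq:stat}. The derivative of $\J$ along a causal direction $\delta\Y$ is
$$2\oint\tau(\delta\Y^*\phi\,\N^*\W\T),$$
which vanishes at the fixed point. By convexity, $\T^\circ$ is a global minimizer.

\section{Proofs in Section~\ref{sec:adap}}

\begin{lemma}[\textbf{Perturbation of a Cholesky factor}]\label{lem:chol}
Let $G$ and $\bar G$ be upper triangular with positive diagonals. Suppose that $G^\top G=I+\mathsf A^\top\mathsf A$ and $\|\bar G\|,\|\bar G^{-1}\|\le2$. Then, for any $\bar{\mathsf A}$ of the same size as $\mathsf A$,
$$\|G-\bar G\|_F\le18\big(\|\mathsf A-\bar{\mathsf A}\|_F+\|I+\bar{\mathsf A}^\top\bar{\mathsf A}-\bar G^\top\bar G\|_F\big).$$
\end{lemma}
\begin{IEEEproof}
The matrix $U=G\bar G^{-1}$ is upper triangular with positive diagonal, and its singular values satisfy $\sigma_i\ge1/2$. Since $U_{ii}\ge1+\log U_{ii}$ and $\prod_iU_{ii}=\prod_i\sigma_i$,
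$$\|U-I\|_F^2\le\sum_i(\sigma_i^2-1-2\log\sigma_i)\le5\sum_i(\sigma_i-1)^2 .$$
The $\sigma_i$ are also the singular values of $[I,\mathsf A^\top]^\top\bar G^{-1}$. Let $\bar\sigma_i$ be those of $[I,\bar{\mathsf A}^\top]^\top\bar G^{-1}$. By Mirsky's theorem \cite{bhatia}, the Euclidean distance between ordered singular values is at most the Frobenius distance between the matrices. Hence $|\sigma-\bar\sigma|\le2\|\mathsf A-\bar{\mathsf A}\|_F$. Moreover,
$$\sum_i(\bar\sigma_i-1)^2\le\sum_i(\bar\sigma_i^2-1)^2\le16\|I+\bar{\mathsf A}^\top\bar{\mathsf A}-\bar G^\top\bar G\|_F^2 .$$
Combine these bounds with $\|G-\bar G\|_F\le2\|U-I\|_F$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:adaptive}}
Write $\T=\T^\circ$, and let $f,g,\phi,y,\W$ refer to this response. Define the causal scalar filter
$$\mathbf b=\exp\big([\log\phi]_+-\tfrac12\textstyle\oint\log\phi\big).$$
Then $\mathbf b^*\mathbf b=\phi$, and $\wn{\mathbf b^{\pm1}-1}\le1/2$ if $c_1$ is small. Put
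$$\mathbf M=\T^*\W\T,\quad\mathbf F=\zeta\mathbf b\,\Omega^{1/2}\T,\quad\mathbf L=\mathbf b\,\N^*\W\T .$$
These filters have norm $O(1)$. We have $\tau(\mathbf M)=f+yg=y$ and $\tau(\mathbf F^*\mathbf F)=g\phi$. Since $\mathbf L=(\mathbf b^*)^{-1}\phi\,\N^*\W\T$, \eqref{eq:stat} shows that $\mathbf L^*$ is strictly causal.

\textbf{1) Passing to innovations.} Use \eqref{eq:gram}, and take $\epsilon=O(\sqrt{(N+\log n)/n})$ with $\epsilon\le1$. By Lemma~\ref{lem:iso}, with probability at least $1-n^{-2}$, \eqref{eq:iso} holds for $I$, for the coefficients $M_j$ with $|j|<N$, and for all $F_i^\top F_j$ with $0\le i,j<N$. We work on this event. In particular, $\|E\|^2\le2n$.

Let $\iota$ be the sequence equal to $x_0-r_0$ at time zero and to zero elsewhere, so that $\|\iota\|^2\lesssim n$. Then $(I_x-\zeta\Th)\psi=r+\iota$ on $[0,N)$. Consequently, on that interval,
\begin{equation}\label{eq:dec}
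\psi=\T(r+\iota)+\N v,\quad v:=[I,-\widehat K]\big(\psi-\T(r+\iota)\big).
\end{equation}
The deviation $v_k$ is $\mathcal F_k$-measurable, and it vanishes for the controller $\T^\circ$. Extend $\psi,r,e,v$ by zero outside $[0,N)$, and put $\mathcal E^2=nN+\|\psi\|^2$. Then $\|r\|,\|e\|,\|v\|\lesssim\mathcal E$.

Let $\ell=\lceil\sqrt N\rceil$, and let $\chi$ denote multiplication by $\chi_k=\min\{1,\max\{N-k,0\}/\ell\}$. Since $\chi_k$ is $1/\ell$-Lipschitz in $k$, every filter $\mathbf G$ satisfies $\|\chi\mathbf G-\mathbf G\chi\|\le\wn{\mathbf G}/\ell$ on $\ell_2(\mathbb Z)$. Thus
\begin{equation}\label{eq:taper}
\|\chi\psi-\T\chi r-\N\chi v\|\lesssim\mathcal E/\sqrt N .
\end{equation}

\textbf{2) Completing the square.} Let $G_k$ be the $k$th column of $G$. By \eqref{eq:gram} and \eqref{eq:iso},
$$r_k^\top M_jr_l=y_j\big(n\delta_{kl}+\psi_{k-1}^\top\Omega\psi_{l-1}\big)+O\big(\epsilon n\|M_j\||G_k||G_l|\big).$$
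Set $j=k-l$, multiply by $\chi_k\chi_l$ and sum over $k,l$. Note that $y_0=\oint y=\J^\circ$ and $n\|G\|_F^2\lesssim\mathcal E^2$. With $\epsilon':=\epsilon+N^{-1/2}$, commuting $\chi$ with the delay gives
$$\langle\chi r,\mathbf M\chi r\rangle=n\J^\circ\sum_{k=0}^{N-1}\chi_k^2+\langle\chi\psi,y\Omega\chi\psi\rangle+O(\epsilon'\mathcal E^2).$$
Expand $\langle\chi\psi,\W\chi\psi\rangle$ using \eqref{eq:taper}, and subtract $\langle\chi\psi,y\Omega\chi\psi\rangle$. We obtain
\begin{equation}\label{eq:main}
\begin{aligned}
\langle\chi\psi,\Q\chi\psi\rangle={}&n\J^\circ\sum_{k=0}^{N-1}\chi_k^2+\langle\N\chi v,\W\N\chi v\rangle\\
&+2\langle\chi v,\N^*\W\T\chi r\rangle+O(\epsilon'\mathcal E^2).
\end{aligned}
\end{equation}
Since $\W\succeq\Q$, \eqref{eq:orth} shows that the second term is at least $\|\chi v\|^2/\kappa$.

\textbf{3) Bounding the dual effect.} Let $\tilde r=r-\mathbf be$. For $1\le K\le N$, let $\|\cdot\|_K$ be the $\ell_2$ norm on $[0,K)$. We claim that
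\begin{equation}\label{eq:rt}
\|\tilde r\|_K^2\lesssim\|\Omega\|\,\|v\|_K^2+n(1+\epsilon^2N).
\end{equation}

Restrict $E$ to its first $K$ columns and $G$ to its leading block. Let $\mathsf S$ be the $K\times K$ upper shift, and let $\bar G=\sum_jb_j\mathsf S^j$. Then $\|\bar G^{\pm1}\|\le2$ and
$$[\tilde r_0,\dots,\tilde r_{K-1}]=E(G-\bar G).$$
We apply Lemma~\ref{lem:chol} with
\begin{align*}
\mathsf A&=n^{-1/2}\Omega^{1/2}[\psi_{-1},\dots,\psi_{K-2}],\\
\bar{\mathsf A}&=n^{-1/2}\textstyle\sum_jF_jE\mathsf S^j .
\end{align*}
The matrix $\bar{\mathsf A}$ is $\mathsf A$ with $\T\mathbf be$ in place of $\psi$. By \eqref{eq:dec},
$$n\|\mathsf A-\bar{\mathsf A}\|_F^2\lesssim\|\Omega\|\big(\|\tilde r\|_K^2+\|v\|_K^2+n\big).$$

By \eqref{eq:iso}, $\bar{\mathsf A}^\top\bar{\mathsf A}$ is within $O(\epsilon)$ in spectral norm of
$$\textstyle\sum_{i,j}\tau(F_i^\top F_j)(\mathsf S^i)^\top\mathsf S^j .$$
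The matrix $(\mathsf S^i)^\top\mathsf S^j$ is a full diagonal of ones at offset $j-i$, with at most $\min\{i,j\}$ entries removed. So this sum is within $O(1)$ in Frobenius norm of the Toeplitz matrix with symbol $g\phi$. In the same way, $\bar G^\top\bar G$ is within $O(1)$ of the Toeplitz matrix with symbol $\phi$. Because $1+g\phi=\phi$,
$$\|I+\bar{\mathsf A}^\top\bar{\mathsf A}-\bar G^\top\bar G\|_F\lesssim1+\epsilon\sqrt N .$$
Lemma~\ref{lem:chol} and $\|E\|^2\le2n$ now give \eqref{eq:rt} with an additional term $O(\|\Omega\|)\|\tilde r\|_K^2$ on the right. This term is absorbed when $c_1$ is small, which proves the claim.

On $[0,N)$, the sequence $\chi_k^2$ is a convex combination of the indicators of the intervals $[0,K)$. Hence \eqref{eq:rt} also holds with $\|\chi\,\cdot\|$ in place of $\|\cdot\|_K$.

Up to $O(\epsilon'\mathcal E^2)$, the cross term in \eqref{eq:main} equals
$$2\langle\chi v,\N^*\W\T\chi\tilde r\rangle+2\textstyle\sum_ke_k^\top z_k,\qquad z:=\chi\mathbf L^*\chi v .$$
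By \eqref{eq:rt}, for small $c_1$ the first part is at least
$$-\|\chi v\|^2/(2\kappa)-O(n+\epsilon^2nN).$$
In the second part, $z_k$ is $\mathcal F_{k-1}$-measurable and $\|z\|\lesssim\|\chi v\|$. For each fixed $\mu>0$, the variable $\exp(-\mu\sum_ke_k^\top z_k-\mu^2\|z\|^2/2)$ has mean one. Take $\mu$ to be a small constant. By Markov's inequality, with probability at least $1-n^{-2}$ the second part is at least $-\|\chi v\|^2/(2\kappa)-O(\log n)$.

Substituting these bounds into \eqref{eq:main} gives
$$\sum_{k=0}^{N-1}\psi_k^\top\Q\psi_k\ge n\J^\circ(N-\ell)-O(\epsilon'\mathcal E^2).$$
If the left side exceeds $nN\J^\circ$, there is nothing to prove. Otherwise $\mathcal E^2\lesssim nN$. The lower bound follows because $\epsilon'\lesssim N^{-1/2}+(N/n)^{1/2}$.

For the controller $\T^\circ$ we have $v=0$, so \eqref{eq:rt} and \eqref{eq:dec} give $\mathcal E^2\lesssim nN$. Apply \eqref{eq:main} with a horizon $N+O(\sqrt N)$ for which $\chi_k=1$ on $[0,N)$. This gives the upper bound.

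\subsection{Proof of Theorem~\ref{thm:hautus}}
Let $\mathcal M=I_x-\zeta\Th$. Then $\Xi:=\Xi(\zeta)=(\mathcal M\Omega^{-1}\mathcal M^*)^{-1}$, and hence
\begin{equation}\label{eq:Xi}
\mathcal M^*\Xi\mathcal M\preceq\Omega .
\end{equation}
Take $N=\lfloor cn\rfloor$ and use \eqref{eq:gram}. For $1\le k<N$, let $\beta^{(k)}\in\mathbb C^N$ have entries $\zeta^{j-k}$ for $j\ge k$ and zero otherwise. Let $\gamma^{(k)}$ consist of the entries $k,\dots,N-1$ of $G\beta^{(k)}$. We show that $|\gamma^{(k)}|$ grows geometrically.

Fix $k\le N-2$. The matrix $G$ is upper triangular and invertible. We can therefore change the entries $0,\dots,k$ of $\beta^{(k+1)}$ to obtain a vector $\beta$ for which $G\beta$ vanishes in those entries. The other entries of $G\beta$ form $\gamma^{(k+1)}$. By \eqref{eq:gram} and \eqref{eq:Xi}, with $\xi:=\sum_j\beta_j\psi_{j-1}$,
\begin{equation}\label{eq:gam}
|\gamma^{(k+1)}|^2\ge1+\tfrac1n|\Xi^{1/2}\mathcal M\xi|^2 .
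\end{equation}

The vector $\xi$ equals $\sum_{j=k}^{N-2}\zeta^{j-k}\psi_j$ plus a combination of $\psi_0,\dots,\psi_{k-1}$. Using $x_j=\Th\psi_{j-1}+r_j$ and telescoping,
$$\mathcal M\sum_{j=k}^{N-2}\zeta^{j-k}\psi_j=EG\beta^{(k)}+\Th\psi_{k-1}-\zeta^{N-1-k}x_{N-1}.$$
Let $E_k=[e_k,\dots,e_{N-1}]$. Let $\mathcal U_k$ be the complex span of $\Th\psi_{k-1}$ and of the vectors $e_j$ and $\mathcal M\psi_j$ with $j<k$. Then
$$\mathcal M\xi\in E_k\gamma^{(k)}-\zeta^{N-1-k}x_{N-1}+\mathcal U_k .$$

The space $\mathcal U_k$ is $\mathcal F_{k-1}$-measurable and has dimension at most $3N$. Let $\Pi_k$ be the orthogonal projection onto $(\Xi^{1/2}\mathcal U_k)^\perp$. The matrix $\Xi^{1/2}\Pi_k\Xi^{1/2}$ is independent of $E_k$. Its norm is at most $\kappa$, and its normalized trace is at least $h(\zeta)-3\kappa N/n$.

Apply Lemma~\ref{lem:iso} to this matrix conditionally on $\mathcal F_{k-1}$, with a small constant $\epsilon$ and with $N/n$ small. A union bound over $k$ shows that, with probability at least $1-e^{-cn}$,
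$$|\Pi_k\Xi^{1/2}E_k\gamma|^2\ge n(1+\eta/2)|\gamma|^2\quad\text{for all $k$ and $\gamma$}.$$
Together with \eqref{eq:gam}, this gives $|\gamma^{(k+1)}|\ge1$ and
$$|\gamma^{(k+1)}|\ge\sqrt{1+\eta/2}\,|\gamma^{(k)}|-\sqrt{\kappa/n}\,|\zeta|^{N-1-k}|x_{N-1}| .$$

Suppose that $\max_{k<N}|\psi_k|\le e^{c_4N}$, where $c_4>0$ is small in terms of $\eta$. For $2\le k\le N/2$, the last term is then exponentially small, so $|\gamma^{(k+1)}|\ge(1+\eta/8)|\gamma^{(k)}|$. Hence $|\gamma^{(k)}|\ge(1+\eta/8)^{N/3}$ at $k=\lfloor N/2\rfloor$. On the other hand, \eqref{eq:gram} gives
$$|\gamma^{(k)}|\le|G\beta^{(k)}|\lesssim1+e^{c_4N}.$$
For small $c_4$, these two bounds contradict each other. This proves the theorem.

\end{document}
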